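\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Hb}{H_{\rm base}}
\newcommand{\Ll}{\Lambda_{\rm loc}}
\newcommand{\Lb}{\Lambda_{\rm bulk}}
\newcommand{\Gb}{G_{\rm bulk}}
\newcommand{\hx}{\hat{x}}
\newcommand{\hy}{\hat{y}}
\newcommand{\cyl}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\LARGE Flux Lattices, Spectral Covers, and Three Families\\[2mm] from Resolved Calabi-Yau's}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}

\noindent
Marsano and Sch\"afer-Nameki matched a one-parameter family of $G$-fluxes on the resolved $SU(5)$ Tate model with the universal flux of the spectral cover. We extend this to a classification, modulo torsion, of all gauge invariant fluxes in $SU(5)$, $SO(10)$ and $E_6$ models, for any flat resolution and without a heterotic dual. The integral middle cohomology splits into three unimodular lattices. One comes from the base, one is built from the spectral cover, and the third is even and does not couple to charged matter. It follows that every global flux determines a spectral cover flux, that every spectral cover flux arises, and that the two quantization rules are equivalent. When the cover is ample, quantization allows every integer as the net number of families. For $SU(5)$ we then construct algebraic fluxes whose chirality can be changed in steps of one and which obey the 3-brane tadpole bound over a large class of bases. Over $\PP^3$ with the 7-branes on a plane, where vertical flux gives at least 38 families, we obtain exactly three.

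\tableofcontents

\section{Introduction and Summary}

The chiral spectrum of an F-theory GUT can be described in two ways. In the local description one chooses a class $\gamma$ on a spectral cover $p:C\to S$ of the GUT surface \cite{DW}. It is quantized so that $\gamma+r/2$ is integral, where $r$ is the ramification divisor. In the global description one chooses a class $G$ on a resolved Calabi-Yau 4-fold, quantized so that $G+c_2/2$ is integral \cite{Witten}. To use one description in place of the other, we need to know how these two sets of discrete data are related.

Marsano and Sch\"afer-Nameki \cite{MS} answered this question for one family of fluxes. Using the resolution of Esole and Yau \cite{EY} and the spectral divisor of \cite{MSS}, they identified the gauge invariant combination of products of divisors with the universal class $\gamma_u$ on $C$. They showed that chirality and 3-brane charge agree, and that half-odd multiples are properly quantized on both sides. Such \emph{vertical} fluxes have since been worked out for $E_6$ \cite{KS} and many other models \cite{GH,KMW2,JTT}, and the half-integral shift has been studied further in \cite{CS,CDHM}.

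Vertical fluxes are a very small part of either set. The lattices $H^2(C,\Z)$ and $H^4(Y,\Z)$ typically have ranks in the hundreds or thousands. Moreover, the familiar splitting of $H^4$ into vertical, horizontal and remaining parts \cite{BW} need not hold over $\Z$. An integral flux can thus have a fractional vertical part, and a computation with products of divisors gives only sufficient conditions for quantization. This difficulty is noted in recent work on chiral multiplicities \cite{JTT,LT}. To our knowledge the exact condition has not been determined, even for $SU(5)$. We determine it here.

\subsection{The flux lattice and the spectral cover}

We treat covers of degree $n=5,4,3$, which correspond to $SU(5)$, $SO(10)$ and $E_6$. The genericity assumptions are listed in section \ref{sec:res}. Throughout, $H^k$ means integral cohomology modulo torsion. We call a flux \emph{admissible} if it is transversal, gauge invariant and properly quantized, as defined in section \ref{sec:cond}. The matter curve is $\Sigma\subset S$, its copy in $C$ is $\Sigma_C$, and $N$ is the net number of families. Our main result is the following.

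\medskip\noindent
{\bf (A)} {\it The middle cohomology of the resolved 4-fold $Y$ is an orthogonal sum of unimodular lattices
\begin{equation}\label{split}
H^4(Y)=\Hb\oplus\Ll\oplus\Lb\,,
\end{equation}
where $\Lb$ is even and is orthogonal to every 4-cycle lying over $S$. There is an injective linear map $\Phi$ from $\{\gamma\in H^2(C,\Q):p_*\gamma=0\}$ to $\Ll\otimes\Q$ such that the admissible fluxes are exactly the classes
\begin{equation}\label{all}
G=\Phi(\gamma)+\Gb\,,\qquad p_*\gamma=0\,,\quad \gamma+\tfrac12 r\in H^2(C)\,,\quad \Gb\in\Lb\,.
\end{equation}
They satisfy}
\begin{equation}\label{numbers}
N=\gamma\cdot\Sigma_C\,,\qquad G^2=-\gamma^2+\Gb^2\,.
\end{equation}

The fluxes of \cite{MS,KS} are those with $\gamma\propto\gamma_u$ and $\Gb=0$. By (A), the local model finds every chirality that global quantization permits and no others. It also computes the flux-induced 3-brane charge up to the integer $\frac12\Gb^2$.

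The map $\Phi$ is a version of the cylinder map. That map, and the formulae \eqref{numbers} with $\Gb=0$, are well known for $dP_9$ fibrations in heterotic/F-theory duality \cite{CD,DW0,HTTWY,DW}. The idea of splitting such a fibration off a general Tate model is due to Donagi, Katz and Wijnholt \cite{DKW}, and we use a special case of their degeneration. What we add is the integral splitting \eqref{split} on the compact 4-fold, the completeness of the list \eqref{all}, and the equivalence of the quantization rules for all $\gamma$.

\subsection{Quantization of the chiral spectrum}

Result (A) reduces questions about quantization on $Y$ to questions about the surface $C$, which the Lefschetz hyperplane theorem answers. Let $V\subset H^4(Y)$ be the vertical lattice, defined in section \ref{sec:cartan}, and let $B$ be the base.

\medskip\noindent
{\bf (B)} {\it Suppose that $\Sigma$ and $\eta=\Sigma+n\,c_1(S)$ are ample on $S$. Then every integer is the number of families of some admissible flux. The lattice $V$ is primitive in $H^4(Y)$ if and only if the image of $H^2(B)\to H^2(S)$ is primitive. For $SU(5)$, the admissible fluxes in $V\otimes\Q$ are the $\lambda\Phi(\gamma_u)$ with $\lambda\in\frac12+\Z$, unless $\Sigma$ is divisible by $5$, in which case they are those with $\lambda\in\frac12+\frac15\Z$.}

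\medskip\noindent
On a del Pezzo surface the hypothesis only asks that the matter curve be ample.

\subsection{Algebraic fluxes with few families}

Results (A) and (B) are topological. A supersymmetric flux must also be of type $(2,2)$ and leave a non-negative number of 3-branes. We do not claim that $\Phi$ preserves Hodge type, so we address these conditions by a separate construction. Write $c_1=c_1(B)$. For $SU(5)$, the curve $\Sigma$ has self-intersection $d=c_1^2S$ and genus $g=1+\frac12c_1S^2$.

\medskip\noindent
{\bf (C)} {\it Suppose that $c_1$ and $c_1-S$ are base point free and big, and that $d>\max(0,4g-4)$. For each $k=0,1,\ldots,d$ there is a smooth resolved $SU(5)$ model over $B$ with an admissible flux $G$ that is a rational combination of algebraic surfaces and has}
\begin{equation}\label{resC}
N=d+1-g-k\,,\qquad n_{D3}=\frac{\chi(Y)}{24}-\frac12G^2=12+5\,(2c_1-S)(c_1-S)^2>0\,.
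\end{equation}

For a plane in $\PP^3$ this reads $N=14-k$ and $n_{D3}=327$, whereas the flux of \cite{MS} gives odd multiples of 38. The method of tuning the complex structure until a new algebraic surface appears is that of Braun, Collinucci and Valandro \cite{BCV}. It was applied to chiral $SU(5)$ models in \cite{KMW1}, and its local counterpart is the Noether-Lefschetz flux of \cite{DW}. Our surface differs from theirs in depending on a choice of $k$ points of the matter curve, each of which changes $N$ by one. We do not address moduli stabilization or vector-like matter.

\subsection{Outline}

In section \ref{sec:gen} we describe a resolution whose ambient space has simple integral cohomology. We derive (A) and (B) in section \ref{sec:flux} and (C) in section \ref{sec:alg}. Appendix \ref{app:smooth} proves that the 4-folds used for (C) are smooth, and Appendix \ref{app:Z} proves a blow-up formula. In Appendix \ref{app:EY} we carry (A) over to every other flat resolution, including the one used in \cite{MS}.

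\section{Resolution: del Pezzo Bundles}\label{sec:gen}

In this section we realize the resolved 4-fold as a hypersurface in a bundle of weak del Pezzo surfaces. The relation between these surfaces and spectral covers is familiar from \cite{FMW}. Here we fiber them over all of $B$.

\subsection{Tate models and spectral data}

Let $B$ be a smooth projective 3-fold and $S=\{z=0\}$ a smooth irreducible surface in it. We set $L=c_1-S$, so that $L|_S=c_1(S)$. Pullbacks are usually left implicit. The singular 4-fold, in the form used in \cite{DW,KS}, is
\begin{equation}\label{tate}
y^2=x^3+b_0z^5+b_2z^3x+b_3z^2y+b_4zx^2+b_5xy\,,\qquad [b_m]=(6-m)L+S\,,
\end{equation}
with $b_m=0$ for $m>n$. In terms of $\hx=x/z^2$ and $\hy=y/z^3$, which take values in $\cO(2L)$ and $\cO(3L)$, it becomes
\begin{equation}\label{Yeq}
zF=Q\,,\qquad F=\hy^2-\hx^3\,,\qquad Q=b_0+b_2\hx+b_3\hy+b_4\hx^2+b_5\hx\hy\,.
\end{equation}
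We write $Q=\sum b_m\mu_m$. On the cuspidal cubic $F=0$, parametrized by $(\hx,\hy)=(t^2,t^3)$, the monomial $\mu_m$ restricts to $t^m$. The spectral cover is
\begin{equation}
C:\quad b_0+b_2t^2+\ldots+b_nt^n=0\qquad\text{in}\quad\PP_S=\PP(\cO\oplus K_S)\,,
\end{equation}
and $s=1/t$ is the usual coordinate on $K_S$. The matter curve is $\Sigma=\{z=b_n=0\}$, and $\Sigma_C=C\cap\{s=0\}$. With $\eta=[b_0]|_S$, adjunction gives the standard formulae
\begin{equation}\label{ram}
\Sigma=\eta-n\,c_1(S)\,,\qquad r=K_C+p^*c_1(S)=(n-2)\Sigma_C+p^*(\eta-c_1(S))\,.
\end{equation}
Since $\Sigma_C^2=-c_1(S)\cdot\Sigma$, we find
\begin{equation}\label{reven}
r\cdot\Sigma_C=\Sigma\cdot(\Sigma+c_1(S))\,,\qquad p_*r=2(n-1)\eta-n(n-1)c_1(S)\,.
\end{equation}
Both of these are even.

\subsection{The resolved 4-fold}\label{sec:res}

\subsubsection{Step 1: The fiber}

Compactify the $(\hx,\hy)$ plane to $\PP^2$, with hyperplane class $h$. The cubic $F=0$ has a flex at $t=\infty$. Blow up this point $9-n$ times, each time on the proper transform of the cubic. Call the resulting surface $P_n$, and let $E_1,\ldots,E_{9-n}$ be the total transforms of the exceptional curves. The proper transform $T$ of the cubic is anticanonical.

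The complement of the affine plane in $P_n$ consists of the $(-1)$-curve $e=E_{9-n}$ and of $9-n$ curves $\Delta_i$ of self-intersection $-2$, with classes $E_j-E_{j+1}$ and $h-E_1-E_2-E_3$. Together they form a basis of $H^2(P_n)$. The union $\Delta$ of the $\Delta_i$ is connected and disjoint from $T$. The curve $e$ meets $T$ once, at $t=\infty$. It meets $\Delta$ once, on the component $\Delta_0=E_{8-n}-E_{9-n}$.

Viewed as a plane cubic, $\mu_m$ vanishes to order $9-m$ along $F=0$ at the flex. So $F$ and the $\mu_m$ with $m\le n$ are anticanonical sections on $P_n$. The function $\mu_m/F$ is regular along $\Delta$, hence constant there, and it is zero on the line at infinity. Therefore all $\mu_m$ vanish on $\Delta$. On $e$ the anticanonical bundle has degree one. The section $\mu_n$ is nonzero at $e\cap T$, so its only zero on $e$ is a simple one at $e\cap\Delta_0$. The other $\mu_m$ vanish at both points, and hence on all of $e$.

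\subsubsection{Step 2: The hypersurface}

The $\mathbb{C}^*$ action with weights $(2,3)$ on $(\hx,\hy)$ lifts to $P_n$. Let $X\to B$ be the $P_n$-bundle associated with $\cO(L)$. We keep the names $h,E_i,T,\Delta_i$ for the divisors of $X$ swept out by these curves, taking $h$ to be the line at infinity. The divisor swept out by $e$ is called $\sigma$. The Chern classes of a $\PP^2$-bundle and the blow-up formula \cite{Fulton} give
\begin{equation}\label{chernX}
\begin{split}
c_1(X)&=c_1+3h+5L-\textstyle\sum E_i=T+S\,,\\
c_2(X)&=c_2(B)+c_1\big(3h+5L-\textstyle\sum E_i\big)+3h^2+10hL+6L^2-\sum E_i^2\,.
\end{split}
\end{equation}
By the Leray-Hirsch theorem, the cohomology of $X$ is free over that of $B$ with basis
\begin{equation}\label{LH}
1\,,\qquad\sigma\,,\quad\Delta_i\,,\qquad\sigma\Delta_0\,.
\end{equation}
The last element may be replaced by $\sigma T$.

Equation \eqref{Yeq} defines an anticanonical hypersurface $Y\subset X$, with projection $\pi:Y\to B$. We assume that
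\begin{itemize}
\item $Y$ and $C$ are smooth, and the $b_m$ have no common zero on $S$;
\item over a general point of $S$, we have $b_n\neq0$ and the affine curve $Q=0$ is reduced and irreducible.
\end{itemize}
Note that $Y$ is always smooth along $\Delta$, since its equation restricts there to $z=0$. By Bertini's theorem, the assumptions therefore hold for generic $b_m$ whenever the classes $[b_m]$ are base point free. Under these assumptions $Y$ has trivial canonical bundle, all fibers of $\pi$ are curves, and $c_2(Y)=c_2(X)|_Y$.

\subsection{Cartan divisors and the matter surface}\label{sec:cartan}

The divisor $Y_S=\pi^{-1}(S)=\{z=Q=0\}$ has components $D_i=\Delta_i|_Y$ and one further component $D_Q$. The latter has multiplicity one and is swept out by the affine curves $Q=0$. For any component $D$ and any $a\in H^2(S)$, we write $D[a]\in H_4(Y_S)$ for the \emph{Cartan surface} $[D]\cap\pi^*a$.

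The divisor $\sigma|_Y$ is given by $zF=b_n\mu_n$. It is the zero section, and it is isomorphic to the blow-up of $B$ along $\Sigma$. It meets $Y_S$ in
\begin{equation}\label{Mdef}
\sigma\cdot Y_S=\sigma\cdot D_0+M\,,
\end{equation}
where $M$ is the fibration of $e$ over $\Sigma$. Thus $D_0$ is the extended node. The curve $e$ has charge $+1$ under $D_0$, charge $-1$ under $D_Q$, and no other Cartan charges. So $M$ is a matter surface for the $\mathbf{10}$, $\mathbf{16}$ or $\mathbf{27}$ that lives on $\Sigma$, and
\begin{equation}
N=G\cdot M\,.
\end{equation}
We check in Appendix \ref{app:EY} that this agrees with the definition in \cite{MS}, including the sign. For $n=5$ we label the components in cyclic order as
\begin{equation}\label{labels}
D_0=E_3-E_4,\quad D_1=h-E_1-E_2-E_3,\quad D_2=D_Q,\quad D_3=E_1-E_2,\quad D_4=E_2-E_3\,.
\end{equation}

Finally, the \emph{vertical lattice} $V$ is the image of $H^4(X)$ in $H^4(Y)$. By \eqref{LH} it is spanned by $\pi^*H^4(B)$ and the pairwise products of $\sigma$, the $D_i$ and the classes in $\pi^*H^2(B)$.

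\section{$G$-Flux: Lattices and Spectral Covers}\label{sec:flux}

We now derive (A) and (B). We first compute the flux lattice of a local 4-fold and then embed it in $H^4(Y)$. Because this lattice is unimodular, it splits off as an orthogonal summand.

\subsection{Conditions on $G$}\label{sec:cond}

Let
\begin{equation}
\Hb=\pi^*H^4(B)\oplus\sigma\cdot\pi^*H^2(B)\,.
\end{equation}
The first summand is isotropic, and it pairs perfectly with the second by Poincar\'e duality on $B$. So $\Hb$ is unimodular. It is also even. Indeed, adjunction gives $(\sigma D)^2=-c_1D^2$ for $D\in H^2(B)$, and Wu's formula gives $c_1D^2\equiv Sq^2(D^2)\equiv0$ mod 2.

A class $G\in H^4(Y,\Q)$ is \emph{transversal} if it is orthogonal to $\Hb$. It is \emph{gauge invariant} if it is orthogonal to all Cartan surfaces. For transversal $G$ we may omit from this test any one component of multiplicity one, since $[Y_S]\cap\pi^*a$ is a base class. The class is \emph{properly quantized} if $G+\frac12c_2(Y)\in H^4(Y)$.

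The last condition depends only on the lattice. Recall that a vector $w$ in a unimodular lattice is \emph{characteristic} if $w\cdot x\equiv x^2$ mod 2 for all $x$. It suffices to test this on generators, and the characteristic vectors form one coset modulo twice the lattice. The class $c_2(Y)$ is characteristic \cite{Witten}. Hence
\begin{equation}\label{char}
G\text{ is properly quantized}\quad\Longleftrightarrow\quad 2G\text{ is a characteristic vector of }H^4(Y)\,.
\end{equation}
Similarly, $K_C$ is characteristic in $H^2(C)$ and $c_1(S)$ is characteristic in $H^2(S)$.

\subsection{Splitting the lattice}

\subsubsection{The local 4-fold}

Let $B_{\rm loc}\to S$ be the projective completion of the normal bundle $\cO(S)|_S$. We use fiber coordinates $[u:v]$, with sections $S_0=\{u=0\}$ and $S_\infty=\{v=0\}$. With $X_S=X|_S$, define
\begin{equation}
Z=\{uF=vQ\}\subset X_S\times_SB_{\rm loc}\,.
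\end{equation}
This is a $dP_9$ fibration over $S$. The projection $\beta:Z\to X_S$ is the blow-up of $\bar C=\{F=Q=0\}$, and its exceptional divisor $R$ is the cylinder. The divisor $T_\infty=\{v=0\}\subset Z$ is a copy of $T|_S$, and in $H^2(Z)$ we have
\begin{equation}\label{TR}
\beta^*T=R+S_\infty\,.
\end{equation}
The parametrization by $t$ gives homeomorphisms $\PP_S\to T|_S$ and $C\to\bar C$. Under the second of these, $\sigma$ restricts to $\Sigma_C$.

Because of the cusp, $\bar C$ and $Z$ can be singular. We show in Appendix \ref{app:Z} that the usual blow-up formula nevertheless holds. Each $\gamma\in H^2(C)$ gives a class $\cyl\gamma\in H^4(Z)$ supported on $R$, and there is an orthogonal decomposition
\begin{equation}\label{blow}
H^4(Z)=H^4(X_S)\oplus\cyl{H^2(C)}\,,\qquad\cyl\gamma\cdot\cyl{\gamma'}=-\gamma\cdot\gamma'\,.
\end{equation}
In particular $H^4(Z)$ is unimodular. For $a\in H^2(X_S)$ we have $R\cdot a=\cyl{a|_C}$, so \eqref{TR} gives
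\begin{equation}\label{Sinf}
S_\infty\cdot a=Ta-\cyl{a|_C}\,.
\end{equation}

The base lattice $\Hb(Z)=H^4(B_{\rm loc})\oplus\sigma H^2(B_{\rm loc})$ is unimodular for the same reason as before. If $f$ denotes the pullback of a point of $S$, it is generated by
\begin{equation}\label{baseZ}
f\,,\qquad S_\infty a\,,\qquad\sigma a\,,\qquad\sigma S_\infty\qquad\qquad(a\in H^2(S))\,.
\end{equation}
Its orthogonal complement $\Lambda(Z)$ is therefore unimodular as well.

Now let $U=Z\setminus T_\infty=\{uF=Q\}$. This open 4-fold is smooth. Where $F\ne0$ it is a graph. At a point of $\bar C$ away from the cusp, $dQ$ is nonzero along $T|_S$ because $C$ is smooth. At the cusp we restrict the equation to $\hx=\hy=0$, where it reads $b_0=0$. There $db_0\neq0$ on $S$, because $C$ is smooth and its equation has no term linear in $t$.

The cohomology of $T_\infty$ is free over that of $S$ on $1$ and $\sigma$. Restriction from $Z$ to $T_\infty$ is thus split surjective in every degree, and
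\begin{equation}\label{HU}
H_4(U)=H^4_c(U)=\ker\big(H^4(Z)\to H^4(T_\infty)\big)\,,
\end{equation}
compatibly with intersection numbers. A class in $\Lambda(Z)$ is orthogonal to $S_\infty a$ and $S_\infty\sigma$. Its restriction to $T_\infty$ then pairs to zero with all of $H^2(T_\infty)$, and so vanishes. We conclude that $\Lambda(Z)\subset H_4(U)$.

\subsubsection{From the local to the global 4-fold}

Consider the equations
\begin{equation}\label{family}
z=\epsilon u\,,\qquad uF=Q
\end{equation}
in the total space of $\cO(S)$ over $X$, with a parameter $\epsilon\in\mathbb{C}$. For $\epsilon\ne0$ they define $Y_\epsilon=\{zF=\epsilon Q\}$, and for $\epsilon=0$ they define $U$. This is an open part of the degeneration of \cite{DKW}. Every member contains the same compact subset $Y_S=\{u=0\}$.

Since $U$ is smooth, the projection of this family to the $\epsilon$-line is a submersion along $U$. Choose a relatively compact open set $U'\subset U$ that contains $Y_S$ and whose inclusion is a homotopy equivalence. Flowing along a lift of $\partial/\partial\epsilon$ embeds $U'$ as an open subset of $Y_\epsilon$ for small $\epsilon$. Since $Y_1=Y$ is smooth, only finitely many $Y_\epsilon$ are singular. Transport along a path to $\epsilon=1$ that avoids them gives a map\footnote{The map may depend on the path. Our statements hold for every choice.}
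\begin{equation}
\iota:H_4(U)\to H_4(Y)=H^4(Y)\,.
\end{equation}
It preserves intersection numbers, because it comes from an orientation preserving open embedding. It commutes with the maps to $H_4(X)$, because the whole family maps to $X$. It also commutes with the maps from $H_4(Y_S)$. To see this, note that for small $\epsilon$ the subset $Y_S\subset Y_\epsilon$ lies in the image of $U'$. Flowing it back gives a map $Y_S\to U'$ that deforms to the inclusion as $\epsilon\to0$.

The classes of $\Hb$ come from $X$, and they pull back to $\Hb(Z)$ on $Z$. So $\Ll=\iota(\Lambda(Z))$ is orthogonal to $\Hb$. Both lattices are unimodular. Defining $\Lb$ as the orthogonal complement of their sum, we obtain \eqref{split}.

\subsubsection{The bulk lattice}

Let $y\in H_4(Y_S)$, and let $y_Z$ and $y_Y$ be its classes in $Z$ and $Y$. Write $y_Z=y'+y''$ with $y'\in\Lambda(Z)$ and $y''\in\Hb(Z)$. Both $y_Z$ and $y'$ restrict to zero on $T_\infty$, so $y''$ does too. A base class with this property has the form $S_0(a+m\sigma)$ with $a\in H^2(S)$ and $m\in\Z$. This is the class of $[Y_S]\cap(a+m\sigma)\in H_4(Y_S)$, whose class in $Y$ lies in $\Hb$. Therefore
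\begin{equation}\label{overS}
y_Y\in\iota(y')+\Hb\,.
\end{equation}
In particular, $\Lb$ is orthogonal to every 4-cycle in $Y_S$.

By \eqref{LH}, every class in $V$ is a sum of a base class and a class supported on $Y_S$. Hence $V\subset\Hb\oplus\Ll$. The characteristic vector $c_2(Y)$ lies in $V$, so it is orthogonal to $\Lb$. It follows that $\Lb$ is even.

\subsection{Spectral cover fluxes}

\subsubsection{Solving the linear conditions}

A transversal class can be written uniquely as $G=\iota(x)+\Gb$, with $x\in\Lambda(Z)\otimes\Q$ and $\Gb\in\Lb\otimes\Q$. By \eqref{overS} we have $G\cdot y_Y=x\cdot y_Z$ for all $y\in H_4(Y_S)$. Gauge invariance and chirality can thus be computed on $Z$.

Write $x=\alpha+\cyl\gamma$ as in \eqref{blow}. Gauge invariance says that $x\cdot\Delta_ia=0$, and membership in $\Lambda(Z)\otimes\Q$ says that $x$ is orthogonal to \eqref{baseZ}. The conditions from $f$, $\sigma a$ and $\Delta_ia$ involve only $\alpha$. Expand $\alpha$ in the basis \eqref{LH}. The condition from $f$ removes the $\sigma\Delta_0$ term. The other two remove the $\sigma$ and $\Delta_i$ terms, since the intersection forms of $P_n$ and $S$ are nondegenerate. So $\alpha=\nu f$ for some $\nu\in\Q$. By \eqref{Sinf}, the remaining conditions are
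\begin{equation}
0=x\cdot S_\infty a=\gamma\cdot p^*a\,,\qquad 0=x\cdot S_\infty\sigma=\nu+\gamma\cdot\Sigma_C\,.
\end{equation}
The first is the tracelessness condition $p_*\gamma=0$, and the second fixes $\nu$. The general solution is thus $x=x_\gamma$, where
\begin{equation}\label{Phi}
x_\gamma=\cyl\gamma-(\gamma\cdot\Sigma_C)f\,,\qquad\text{and we set}\qquad\Phi(\gamma)=\iota(x_\gamma)\,.
\end{equation}
Since $f^2=0$, we have $x_\gamma^2=-\gamma^2$. By \eqref{Mdef} the class of $M$ in $Z$ is $\sigma S_0-\sigma\Delta_0$, so $x_\gamma\cdot M=-\nu=\gamma\cdot\Sigma_C$. This proves \eqref{numbers}.

\subsubsection{Quantizing $G$}

A vector in an orthogonal sum is characteristic exactly when each of its components is. The lattices $\Hb$ and $\Lb$ are even. By \eqref{char}, the flux $\Phi(\gamma)+\Gb$ is therefore properly quantized if and only if $\Gb\in\Lb$ and $2x_\gamma$ is characteristic in $\Lambda(Z)$.

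To decide the second condition we need two characteristic vectors. First, $w=S_\infty c_1(S)$ is characteristic in $\Hb(Z)$. On $f$ and $S_\infty a$, both the square and the product with $w$ vanish. For the other generators we use $e^2=-1$ and the fact that $\sigma$ restricts to $-c_1(S)$ on the section $\sigma\cap T$. This gives
\begin{equation}
(\sigma a)^2=-a^2\,,\qquad w\cdot\sigma a=c_1(S)\cdot a\,,\qquad(\sigma S_\infty)^2=c_1(S)\cdot S|_S=-w\cdot\sigma S_\infty\,,
\end{equation}
and the parities agree.

Second, $Tc_1(S)$ is characteristic in $H^4(X_S)$. We test it on the generators $f$, $\Delta_ia$, $\sigma a$ and $\sigma T$:
\begin{equation}
\begin{array}{c|c|c|c|c}
\text{Class}&f&\Delta_ia&\sigma a&\sigma T\\\hline
\text{Square}&0&-2a^2&-a^2&-c_1(S)\,\sigma T^2\\
\text{Product with }Tc_1(S)&0&0&c_1(S)\cdot a&c_1(S)\,\sigma T^2
\end{array}
\end{equation}

By the first fact, $2x_\gamma$ is characteristic in $\Lambda(Z)$ exactly when $2x_\gamma+w$ is characteristic in $H^4(Z)$. Using \eqref{Sinf}, we decompose this vector according to \eqref{blow}:
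\begin{equation}
2x_\gamma+w=\big[\,Tc_1(S)-2(\gamma\cdot\Sigma_C)f\,\big]+\cyl{2\gamma-p^*c_1(S)}\,.
\end{equation}
The second term is characteristic if and only if $2\gamma-p^*c_1(S)\in K_C+2H^2(C)$. By \eqref{ram}, this is the condition
\begin{equation}\label{localq}
\gamma+\tfrac12r\in H^2(C)\,.
\end{equation}
When it holds, $\gamma\cdot\Sigma_C$ is an integer by \eqref{reven}, and the first term is then characteristic too. So \eqref{localq} is both necessary and sufficient. This completes the derivation of (A).

\subsubsection{The universal flux}

Let $n=5$ and $\gamma_u=5\Sigma_C-p^*\Sigma$. The intersection numbers \eqref{table} below show that
\begin{equation}\label{Gu}
G_u=-5M+c_1(3D_1+6D_2+4D_3+2D_4)-5c_1S
\end{equation}
is transversal and gauge invariant. It is supported on $Y_S$, so it has no bulk part. For every traceless $\gamma$ we have $G_u\cdot\Phi(\gamma)=-5\gamma\cdot\Sigma_C=-\gamma_u\cdot\gamma$. Hence $G_u=\Phi(\gamma_u)$. Moreover
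\begin{equation}\label{uq}
\lambda\gamma_u+\tfrac12r=\big(5\lambda+\tfrac32\big)\Sigma_C+p^*\big[(\tfrac12-\lambda)\Sigma+2c_1(S)\big]\,,
\end{equation}
so $\lambda G_u$ is admissible for $\lambda\in\frac12+\Z$. It has $N=-\lambda\,\eta\cdot\Sigma$ and $G^2=5\lambda^2\,\eta\cdot\Sigma$, which are the results of \cite{MS}.

There is also a check that goes beyond vertical classes. An even unimodular lattice has signature divisible by 8, so this must be true of $\Lb$. Take $n=5$ and let $S$ be a plane in $\PP^3$. Then $\chi(Y)=13308$ by \eqref{euler} below, and the signature of $Y$ is $32+\chi/3=4468$ \cite{KLRY}. The signature of $X_S$ is $-3$, and that of $C$ is $\frac13(p_1(\PP_S)\cdot C-C^3)=\frac13(60-2265)=-735$. The base lattices have signature zero. So $\Ll$ has signature $732$, and $\Lb$ has signature $3736=8\cdot467$.

\subsection{The allowed numbers of families}

Now assume that $\Sigma$ and $\eta$ are ample. These are the restrictions of the class of $C$ to the two disjoint sections of $\PP_S$, so $C$ is ample in $\PP_S$. By the Lefschetz hyperplane theorem \cite{Laz}, $H_2(C,\Z)\to H_2(\PP_S,\Z)$ is onto. Equivalently, $H^2(\PP_S)=p^*H^2(S)\oplus\Z\Sigma_C$ is a primitive sublattice of $H^2(C)$, and the map
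\begin{equation}
H^2(C)\to H^2(S)\oplus\Z\,,\qquad\ell\mapsto(p_*\ell,\ \ell\cdot\Sigma_C)
\end{equation}
is onto. Given any integer $N$, \eqref{reven} lets us choose $\ell$ with $p_*\ell=\frac12p_*r$ and $\ell\cdot\Sigma_C=N+\frac12r\cdot\Sigma_C$. Then $\Phi(\ell-\frac12r)$ is an admissible flux with $N$ families.

We turn to the vertical lattice. By \eqref{Sinf} and \eqref{baseZ},
\begin{equation}\label{VZ}
\Hb(Z)+H^4(X_S)=H^4(X_S)\oplus\cyl{H^2(\PP_S)}\,.
\end{equation}
The right side is primitive in $H^4(Z)$. Its rank is $(11-n)b+3$, where $b$ is the rank of $H^2(S)$. Let $a_j$ be a basis of $H^2(S)$. The left side is generated by the $2b+2$ basis elements of $\Hb(Z)$, the $(9-n)b$ classes $\Delta_ia_j$, and $\sigma\Delta_0$. The number of these generators equals the rank, so they form a basis.

By \eqref{overS}, the projections of the $D_i[a_j]$ and of $\sigma D_0$ to $\Ll$ are therefore part of a basis of $\Ll$. The lattice $V$ is spanned by $\Hb$, by $\sigma D_0$, and by the $D_i[a]$ with $a$ in the image of $H^2(B)$. It is thus primitive exactly when that image is.

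Finally, \eqref{VZ} shows that an admissible flux in $V\otimes\Q$ has $\gamma\in H^2(\PP_S,\Q)$, and we know that it has $\Gb=0$. For $n=5$, tracelessness forces $\gamma=\lambda\gamma_u$. Since $H^2(\PP_S)$ is primitive, \eqref{uq} is integral if and only if $5(\lambda-\frac12)\in\Z$ and $(\lambda-\frac12)\Sigma\in H^2(S)$. This completes the derivation of (B).

\section{Algebraic Fluxes and Three Families}\label{sec:alg}

In this section $n=5$, and the hypotheses of (C) are in force. We tune the $b_m$ so that the elliptic fibration acquires an extra section over an anticanonical surface in $B$. The flux is built from this section.

\subsection{A new holomorphic surface}\label{sec:surface}

Let $W=\{\rho=0\}$ be a general member of $|c_1|$, and let $b_5$ be a second general section of $\cO(c_1)$. The surface $W$ is smooth with trivial canonical bundle. The curve $\Theta=W\cap S$ is smooth and connected of genus $g$, and $b_5$ has $d$ simple zeros on it. Divide these zeros into a set $I$ of $k$ points and its complement $J$.

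The bundle $\cO(L)|_\Theta$ is base point free of degree $d-(2g-2)>2g-2$, so its $H^1$ vanishes. It follows that $|L+J|$ and $|L+I|$ are base point free on $\Theta$. Choose general members $I'\in|L+J|$ and $J'\in|L+I|$. Then $I,J,I',J'$ are reduced and pairwise disjoint. On $\Theta$ there are sections $\xi,\xi'$ of $\cO(2L+S)$ and $\psi$ of $\cO(3L+S)$ with
\begin{equation}
{\rm div}\,\xi=I+I'\,,\qquad{\rm div}\,\xi'=J+J'\,,\qquad\psi=-\xi\xi'/b_5\,,\qquad{\rm div}\,\psi=I'+J'\,.
\end{equation}
Kawamata-Viehweg vanishing \cite{Laz} gives $H^1(W,jL)=0$ for $j>0$, so these sections extend to $W$. There they satisfy $\xi\xi'+b_5\psi=z\phi$ for some section $\phi$. On $W$ we now set
\begin{equation}\label{tuning}
b_4=\xi'-\xi\,,\qquad b_3=\psi+z\kappa_3\,,\qquad b_2=-\phi+z\kappa_2\,,\qquad b_0=-\kappa_2\xi-\kappa_3\psi\,,
\end{equation}
where $\kappa_2$ and $\kappa_3$ are general sections of $\cO(4L)$ and $\cO(3L)$. Since $H^1(B,jL)=0$ for $j\ge0$, the $b_m$ extend to $B$. We show in Appendix \ref{app:smooth} that general extensions satisfy all the assumptions of section \ref{sec:res}.

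Substituting $\hx=\xi/z$ and $\hy=\psi/z$ into \eqref{Yeq}, we find on $W$ that
\begin{equation}
z^2(Q-zF)=\xi\,(\xi\xi'+b_5\psi-z\phi)=0\,.
\end{equation}
The closure of this section is therefore a surface $\Gamma\subset Y$.

In the $\PP^2$-bundle the section is $[z:\xi:\psi]$, and the flex is $[0:0:1]$. The section is undefined exactly at the points of $I'$, whose number is
\begin{equation}
l=(2c_1-S)c_1S-k\,.
\end{equation}
At these points $z$ and $\xi$ are local coordinates on $W$. One blow-up resolves the section, and the exceptional curve misses the flex. The section passes through the flex exactly at the $k$ points of $I$. There $(z/\psi,\xi/\psi)$ maps a neighborhood in $W$ isomorphically to a neighborhood of the flex in $\PP^2$, so $W$ undergoes the same four blow-ups as the fiber.

Hence $\Gamma$ is smooth, and it is obtained from $W$ by $l+4k$ point blow-ups. On $\Gamma$, the class $h$ is $S$ minus the $l$ exceptional curves over $I'$. The $E_i$ are orthogonal to $h$ and to classes from $B$, and $E_i\cdot E_j=-k\delta_{ij}$. Since $\sigma=E_4$, equations \eqref{Mdef} and \eqref{labels} give
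\begin{equation}
\Gamma\cdot M=E_4\cdot(S-E_3+E_4)\big|_\Gamma=-k\,.
\end{equation}
From \eqref{chernX} we obtain
\begin{equation}
c_2(Y)\cdot\Gamma=c_1c_2(B)+c_1(11c_1^2-4c_1S-S^2)-3l+4k\,.
\end{equation}
We also have $c_2(\Gamma)=c_1c_2(B)+l+4k$ and $c_1(\Gamma)^2=-l-4k$. The self-intersection of $\Gamma$ is the second Chern class of its normal bundle, so
\begin{equation}\label{Gamma2}
\Gamma^2=c_2(Y)\cdot\Gamma-c_2(\Gamma)+c_1(\Gamma)^2=11c_1^3-14c_1^2S+4c_1S^2+k\,.
\end{equation}

\subsection{Building the flux}

Let $\alpha\in H^4(B)$, $D,D'\in H^2(B)$ and $a\in H^2(S)$. Let $A_{ij}$ be the $A_4$ Cartan matrix, with $i,j=1,\ldots,4$. The intersection numbers that we need are
\begin{equation}\label{table}
\begin{array}{c|ccccc}
&\alpha&\sigma D&D_j[a]&M&\Gamma\\\hline
\Gamma&c_1\alpha&0&\delta_{j1}\,\Sigma\cdot a&-k&\Gamma^2\\
M&0&-c_1SD&-\delta_{j2}\,\Sigma\cdot a&-c_1S^2&-k\\
c_1D_i&0&0&-A_{ij}\,\Sigma\cdot a&-\delta_{i2}\,d&\delta_{i1}\,d\\
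c_1\sigma&c_1\alpha&-c_1^2D&0&-d&0\\
c_1D'&0&c_1DD'&0&0&c_1^2D'
\end{array}
\end{equation}
The entries that do not involve $\Gamma$ hold for any $Y$. The first row follows because, over a general point of $\Theta$, the section lies on the line at infinity and away from the flex. So $\Gamma$ meets $D_1$ along a copy of $\Theta$, and it meets $\sigma$ and the other $D_j$ only over points of $B$.

The other rows follow from the intersection numbers in the fiber and $\pi_*\sigma^2=-c_1$, with the exception of $M^2$. For that entry we use \eqref{Mdef} to write $M^2=M\cdot\sigma S-M\cdot\sigma D_0$. The first term is $-c_1S^2$. The second is the degree over $\Sigma$ of the tangent line to $\Delta_0$ at $e\cap\Delta_0$. It vanishes because the $\mathbb{C}^*$-invariant function $\hy^2/\hx^3$ is a coordinate on $\Delta_0$.

Now consider
\begin{equation}\label{Galg}
G=\Gamma+\tfrac12M+\tfrac12c_1D_1-c_1\sigma-c_1^2+\tfrac12c_1S\,.
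\end{equation}
The first three columns of \eqref{table} show that $G$ is transversal and gauge invariant. Comparing with \eqref{Gu}, we find that
\begin{equation}
G-\tfrac12G_u=\Gamma+3M-c_1(D_1+3D_2+2D_3+D_4)-c_1\sigma-c_1^2+3c_1S
\end{equation}
is integral. Since $\frac12G_u$ is properly quantized, so is $G$. Being algebraic, $G$ has type $(2,2)$. It thus meets every condition imposed on the flux in \cite{MS}.

\subsection{Spectrum and 3-brane charge}

The fourth column of \eqref{table} gives
\begin{equation}
N=G\cdot M=d-\tfrac12c_1S^2-k=d+1-g-k\,.
\end{equation}
Since $G$ is orthogonal to the last four terms of \eqref{Galg}, we have $G^2=G\cdot\Gamma+\frac12N$. The last column and \eqref{Gamma2} then give
\begin{equation}
G^2=\Gamma^2-k-c_1^3+\tfrac32c_1^2S-\tfrac14c_1S^2=\tfrac54\,c_1(2c_1-S)(4c_1-3S)\,,
\end{equation}
which does not depend on $k$.

All smooth hypersurfaces \eqref{Yeq} are diffeomorphic. By Appendix \ref{app:EY}, they have the Euler character of the Esole-Yau resolution. This was conjectured in \cite{BGJW} and computed in \cite{MS} (see also \cite{EJK}):
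\begin{equation}\label{euler}
\chi(Y)=12c_1c_2(B)+360c_1^3-750c_1^2S+525c_1S^2-120S^3\,.
\end{equation}
As $c_1$ is nef and big, $\chi(\cO_B)=1$ and so $c_1c_2(B)=24$. Therefore
\begin{equation}
n_{D3}=12+10c_1^3-25c_1^2S+20c_1S^2-5S^3=12+5(c_1+L)L^2\,.
\end{equation}
This is positive because $c_1$ and $L$ are nef, and we have established (C).

We close with two examples. In the second, $B$ is the blow-up of $\PP^3$ at a point and $S$ is the exceptional plane, which is rigid.
\begin{equation}
\begin{array}{c|c|c|c|c|c|c}
B&S&(d,g)&N\text{ from vertical flux}&N\text{ from }\eqref{Galg}&k\text{ for }N=3&n_{D3}\\\hline
\PP^3&\text{plane}&(16,3)&38\times\text{odd}&-2,\ldots,14&11&327\\
{\rm Bl}_{\rm pt}\PP^3&\text{exceptional}&(4,0)&17\times\text{odd}&1,\ldots,5&2&427
\end{array}
\end{equation}
By (B), the fourth column lists all values that a vertical flux can give, even with fractional coefficients. In both examples, three families require a flux that is not vertical.

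\appendix

\section{Details on Smoothness}\label{app:smooth}

In this Appendix we verify the assumptions of section \ref{sec:res} for the models of section \ref{sec:surface}. We first show that $Y_W=\pi^{-1}(W)$ and $C_\Theta=p^{-1}(\Theta)$ have only finitely many singular points. The 3-fold $Y_W$ is smooth along $\Delta$, because $\Theta$ is smooth.

Over $W\setminus\Theta$, each fiber meets $e$ transversally, so only the affine plane matters. The $\kappa$'s enter $Q$ through
\begin{equation}
\kappa_2(z\hx-\xi)+\kappa_3(z\hy-\psi)\,.
\end{equation}
By Bertini's theorem, $Y_W$ is smooth here away from $\Gamma$. On $\Gamma$, the derivatives of $Q$ with respect to $\hx$ and $\hy$ contain the independent general terms $z\kappa_2$ and $z\kappa_3$. The two derivatives of the equation therefore vanish together at only finitely many points.

Over $\Theta$, the fibers are the divisors $Q=0$. At the zeros of $b_5$, both $b_3=\psi$ and $b_4=\xi'-\xi$ are nonzero. So $Q$ is always linear in $\hy$ with a nonzero coefficient $b_3+b_5\hx$, and it has no repeated factor. The curve $e$ occurs at most once, since $Q|_T$ has at most a simple zero at $t=\infty$. Every fiber over $\Theta$ is thus reduced away from $\Delta$, and has only finitely many singular points there.

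Along $\Theta$ the $\kappa$'s change only $b_0$, and they can give it any value at a chosen point. Over all but finitely many points of $\Theta$, we therefore have $b_5\ne0$, the affine conic $Q=0$ is smooth and irreducible, and $\sum b_mt^m$ has distinct roots. This proves the claim for $Y_W$. It also shows that the curve $C_\Theta$, which has no vertical components, is reduced.

We may change the extensions to $B$ by $b_m\to b_m+\rho\,\delta_m$, where $\delta_m$ is a section of the base point free bundle $\cO((5-m)L)$. The $\mu_m$ have no common zero outside $\Delta$, and $Y$ is smooth along $\Delta$. For general $\delta_m$, Bertini's theorem makes $Y$ smooth away from $Y_W$. A singular point of $Y$ on $Y_W$ must be one of the finitely many singular points of $Y_W$. At each of these, the term $\rho\sum\delta_m\mu_m$ makes the derivative normal to $W$ nonzero. So $Y$ is smooth, and the same argument applies to $C$.

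Finally, $b_4$ and $b_5$ have no common zero on $\Theta$, and the five general sections $b_m$ have none on the surface $S\setminus\Theta$. The conic is irreducible over a general point of $S$ because it is so over a general point of $\Theta$.

\section{Some Properties of $Z$}\label{app:Z}

Here we prove \eqref{blow} without assuming that $\bar C$ is smooth. The map $\beta$ is an isomorphism away from $\bar C$, and $q:R\to\bar C$ is a $\PP^1$-bundle. The inclusion $j:R\to Z$ is that of a Cartier divisor, given by $F=0$ where $v\ne0$ and by $Q=0$ where $u\ne0$. This divisor is generically reduced, since $C$ is smooth. By \eqref{TR} it has degree $-1$ on the fibers of $q$.

A Cartier divisor has a class in $H^2(Z,Z\setminus R)$ \cite[section 19.2]{Fulton}. Extending a class from $R$ to a neighborhood and multiplying by this class defines $j_*:H^i(R)\to H^{i+2}(Z)$. It satisfies
\begin{equation}
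j^*j_*y=R\cdot y\,,\qquad j_*j^*x=R\cdot x\,,\qquad\int_Zx\cdot j_*y=\int_Rj^*x\cdot y\,.
\end{equation}
Identify $H^*(\bar C)$ with $H^*(C)$ and put $\cyl\gamma=j_*q^*\gamma$. For $\alpha\in H^4(X_S)$ we then have
\begin{equation}
\cyl\gamma\cdot\cyl{\gamma'}=\int_RR\cdot q^*(\gamma\gamma')=-\gamma\cdot\gamma'\,,\qquad\cyl\gamma\cdot\beta^*\alpha=\int_Rq^*(\gamma\cdot\alpha|_C)=0\,.
\end{equation}
Since $\beta$ has degree one, $\beta^*$ preserves intersection numbers. So $(\alpha,\gamma)\mapsto\beta^*\alpha+\cyl\gamma$ is an isometry from a unimodular lattice, and it is injective.

To see that it is onto, let $x\in H^4(Z)$. The projective bundle formula gives $j^*x=q^*c+R\cdot q^*\gamma$ for some $c$ and $\gamma$. Then $x-\cyl\gamma$ restricts to $q^*c$ on $R$. Because $Z\setminus R=X_S\setminus\bar C$, the sequence
\begin{equation}
H^4(X_S,\Z)\to H^4(Z,\Z)\oplus H^4(\bar C,\Z)\to H^4(R,\Z)
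\end{equation}
is exact. Hence $x-\cyl\gamma$ is a pullback from $X_S$.

\section{Connections with Other Resolutions}\label{app:EY}

By a \emph{flat resolution} we mean a smooth projective 4-fold $\pi':Y'\to B$ with trivial canonical bundle, birational over $B$ to \eqref{tate}, all of whose fibers are curves. Our $Y$ and the six resolutions of \cite{EY} are examples. We construct a canonical isometry $\theta:H^*(Y)\to H^*(Y')$. The argument adapts the one that Goresky and MacPherson use for small resolutions \cite{GM}. For the vertical lattice, invariance under change of resolution was conjectured and checked in examples in \cite{JTT}.

\subsection{The isometry}

Over the generic point of any divisor of $B$, both $Y$ and $Y'$ are minimal regular models of the same elliptic curve. Such a model is unique \cite[section 9.3]{Liu}. So $Y$ and $Y'$ agree over an open set $j:B^\circ\to B$ whose complement has dimension at most one.

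Let $\cK=R\pi_*\Z$ and $\cK'=R\pi'_*\Z$. Since the fibers are curves, these complexes have cohomology only in degrees at most 2. The set $\pi^{-1}(B\setminus B^\circ)$ has real codimension at least 4 in the manifold $Y$, so cohomology with supports in it vanishes below degree 4. The cone of $\cK\to Rj_*j^*\cK$ thus has cohomology only in degrees at least 3. For any complex $\mathcal{A}$ with cohomology in degrees at most 2, it follows that
\begin{equation}\label{hom}
{\rm Hom}(\mathcal{A},\cK)={\rm Hom}(j^*\mathcal{A},j^*\cK)\,,
\end{equation}
and the same holds for $\cK'$.

The identification over $B^\circ$ therefore extends uniquely to an isomorphism $\cK\to\cK'$. We let $\theta$ be the induced map on cohomology. It is linear over $H^*(B)$, and it respects supports over closed subsets of $B$. Poincar\'e duality on $Y$ comes from an isomorphism $\cK\to R\mathcal{H}om(\cK,\Z)[-2]$. The corresponding isomorphism for $Y'$ agrees with it over $B^\circ$, and hence everywhere by \eqref{hom}. So $\theta$ is an isometry.

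A divisor class is determined by its restriction over $B^\circ$, so $\theta$ sends $\sigma$ to the zero section of $Y'$ and preserves $\Hb$. The map $a\mapsto D[a]$ comes from a morphism $\Z_S[-2]\to\cK$, so \eqref{hom} shows that $\theta$ preserves the Cartan surfaces. By \eqref{char} it also preserves quantization. Result (A) therefore holds on $Y'$, with matter surface $\theta(M)$. So does (B), with $\theta(V)$ in place of $V$.

\subsection{The matter surface of Marsano and Sch\"afer-Nameki}

Let $n=5$, let the $b_m$ be generic, and let $Y'$ be the resolution studied in \cite{MS}. We work over one component of $\Sigma$. On both $Y$ and $Y'$, its preimage has six irreducible components, and these freely generate the cohomology of degree 4 supported there. We divide this group by the five Cartan surfaces over that component.

On $Y$ the fibers of the six surfaces are the four $\Delta_i$, the curve $e$, and an affine conic that occurs once in $D_2$. The quotient is thus $\Z$, generated by $M$. On $Y'$, the splittings in section 3.3.1 of \cite{MS} show that it is generated by their matter surface $\mathcal{S}_{\mathbf{10}}$. So $\theta(M)=\pm\mathcal{S}_{\mathbf{10}}$ modulo Cartan surfaces.

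The two fibers have charges $(0,-1,0,0)$ and $(1,-1,1,-1)$. These differ by a root, while their sum is not in the root lattice. The sign is therefore positive, and $G\cdot M=\theta(G)\cdot\mathcal{S}_{\mathbf{10}}$ for every admissible flux. It also follows that $\theta(V)$ is spanned by $\Hb$, the products of Cartan divisors with base divisors, and $\mathcal{S}_{\mathbf{10}}$.

\end{document}
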